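# Identifying Malaria Vaccine Efficacy from All-Cause Event Times: Competing Risks without Cause Labels

Claude

*Autonomous unpublished manuscript*

**Abstract**

In endemic areas, a child's fever or death cannot be reliably attributed to malaria. Mendelian factorial design avoids this difficulty by using a genetic trait that protects only against malaria and does not interact with the vaccine. We show that all-cause event times can identify efficacy without either condition. Our main result is that the mixed proportional hazards competing risks model is nonparametrically identified *when the cause of failure is never observed*. Under explicit non-degeneracy conditions, all-cause survival given covariates determines the number of causes, every baseline hazard, every covariate effect and the joint law of the dependent frailties. For two causes with bounded frailties and jointly continuous covariate effects, identification holds if and only if the causes share neither a baseline hazard nor a frailty. The vaccine may wane, vary in effect between children and protect against other illnesses. Under boundedness, smoothness and rank conditions, we estimate efficacy at rate $n^{-1/2+\epsilon}$ for every $\epsilon>0$. The exponent $1/2$ could not be improved even with a gold standard case definition. We also give a confidence set with finite-sample coverage that shrinks at the same rate.

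## 1 Introduction

Malaria kills roughly 600,000 people a year, most of them young children in Africa. Decisions about malaria vaccines depend on how much disease they prevent, for how long and in which settings. Trials address these questions by counting fevers that come with a high parasite density. Because many children carry parasites without being ill, this rule misclassifies fevers and can bias efficacy estimates (Small et al., 2010). For deaths, no sufficiently specific definition is available (Moorthy et al., 2007).

Hasegawa and Small (2019) proposed Mendelian factorial design (MFD), which replaces the case definition with a protective genetic trait such as sickle cell trait. The trait must have no effect on other illnesses and no interaction with the vaccine. For time to first fever, their analysis also requires malaria and other fevers to have a common baseline hazard and common covariate effects, and any frailty must be shared. These requirements are hard to defend. Malaria follows the rains and depends on mosquito exposure, while respiratory and enteric infections have seasons and risk factors of their own.

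Once the causes are allowed to differ, we have a dependent competing risks problem in which no cause is recorded. Dependent risks are not identified without further structure even when the cause is recorded (Tsiatis, 1975). Building on Elbers and Ridder (1982), Heckman and Honoré (1989) showed that covariates can restore identification. Abbring and van den Berg (2003) weakened their conditions for mixed proportional hazards, and Lee (2006) treated transformation models. These competing risks results all use the cause indicator. So do methods for partly missing or misclassified causes (Bakoyannis et al., 2020; Balanos et al., 2026). Under exclusion restrictions, an Archimedean copula parameter can be read from overall survival, but the indicator is still used to divide risk among causes (Akhmedov, 2026). The work we know with no cause information at all is parametric (Basu and Ghosh, 1978; Louzada-Neto, 1999) or takes the background hazard from a life table.

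This paper shows that the cause indicator can be dispensed with. To our knowledge, it gives the first nonparametric identification of the mixed proportional hazards competing risks model from unlabeled failure times. In §2 we explain the idea informally and compare it with MFD. In §3 we state the identification theorem, the exact condition for two causes, and our results on estimation. Limitations are discussed in §4, and proofs are in the Technical Appendices.

## 2 Unlabeled Competing Risks: Parallels with Mendelian Factorial Design

Suppose that a child with covariates $x$ has hazard $V_c\lambda_c(t)\phi_c(x)$ of an event from cause $c$, where $V_c$ is an unobserved frailty with mean one. Let $\Lambda_c$ be the integral of $\lambda_c$. When risks are small, the all-cause survival function satisfies
$$
-\log S(t\mid x)\approx\sum_c\Lambda_c(t)\phi_c(x)-\tfrac12\operatorname{var}\Big\{\sum_cV_c\Lambda_c(t)\phi_c(x)\Big\}.
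$$
The first term is a factor model in time and covariates, so it determines the causes only up to a linear transformation. The second reflects the early loss of frail children. If the frailties differ between causes, this term can remove the ambiguity. Time, covariates and frailty thus resemble the three modes in Kruskal's (1977) uniqueness theorem for arrays, except that the third mode is never observed. This is only motivation: our results do not require any child to be at low risk.

Table 1 compares the two approaches. They are complementary. MFD needs a valid gene and causes that behave alike, whereas we need causes that behave differently.

**Table 1.** Assumptions for time-to-first-event studies.

| | MFD | This paper |
|---|---|---|
| Baseline hazards | Shared | Distinct, unspecified |
| Covariate effects | Shared, log-linear | Distinct, unspecified |
| Frailties | Absent or shared | Distinct, possibly dependent |
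| Gene affects other illnesses | Not allowed | Allowed |
| Gene interacts with vaccine | Not allowed | Allowed |
| Efficacy | Constant | Varies with time and covariates |
| Role of the gene | Identifies efficacy | Optional; names the malaria component |

## 3 A Framework for Efficacy without Cause Labels: Hazard Ratios and Risk Ratios

### 3.1 Notation: Observed Data and Potential Outcomes

Let $Z\in\{0,1\}$ indicate vaccination, let $X$ be baseline covariates, and let $[0,t^*]$ be the follow-up period. For $c=1,\dots,r$, let $T^c(z)$ be the potential time to a first event from cause $c$ in the absence of the other causes. The event may be fever or death. One cause, denoted $m$, is malaria, so $T^m$ is the time to an *isolated* malaria event in the sense of Hasegawa and Small (2019). We observe $X$, $Z$ and a possibly censored value of $T=\min_cT^c(Z)$.

Products and ratios of vectors are taken coordinatewise, and $u\cdot v=\sum_cu_cv_c$.

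### 3.2 Vaccine Efficacy: Assumptions, Definitions and Identification

**Assumption 1 (Randomization).** There is no interference, $0<\mathbb P(Z=1)<1$, and $Z$ is independent of the covariates and potential outcomes. Given $(X,Z)$, censoring is independent of $T$ and follow-up reaches $t^*$ with positive probability.

The trial therefore identifies the law of $X$ and the all-cause survival function $S(t\mid x)$ in each arm. We analyze the arms separately and usually suppress $z$.

**Assumption 2 (Mixed Proportional Hazards).** In each arm, the $T^c$ are independent given $(X,V)$, with hazards $V_c\lambda_c(t)\phi_c(X)$. Here

1. $V\in[0,\infty)^r$ is independent of $X$, has finite moments of all orders, and satisfies $\mathbb EV_c=1$;
2. $\phi_c>0$;
3. $\lambda_c$ is bounded and nonnegative, is infinitely differentiable on some interval $[0,\delta]$, and satisfies $\lambda_c(0)>0$.

A finite, positive initial hazard was also used for identification by Ridder and Woutersen (2003). Writing $L(s)=\mathbb Ee^{-s\cdot V}$, we have
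$$
S(t\mid x)=L\{\Lambda(t)\phi(x)\}.\tag{1}
$$
We call any triple $M=(L,\Lambda,\phi)$ satisfying Assumption 2 a *model*. All three parts may depend on the arm. This permits waning, effect modification, unobserved variation in vaccine response, and effects on other illnesses.

Let $H_{cz}(t,x)=\Lambda_{cz}(t)\phi_{cz}(x)$ be the mean individual cumulative hazard of cause $c$ in arm $z$.

**Definition 1 (Vaccine Efficacy).** For $0<t\le t^*$,
$$
\tau(t,x)=1-\frac{H_{m1}(t,x)}{H_{m0}(t,x)},\qquad
\tau_{\rm haz}(t)=1-\frac{\mathbb EH_{m1}(t,X)}{\mathbb EH_{m0}(t,X)},\qquad
\tau_{\rm risk}(t)=1-\frac{\mathbb P\{T^m(1)\le t\}}{\mathbb P\{T^m(0)\le t\}}.
$$

In the time-to-event model of Hasegawa and Small, the first two equal their parameter $\tau$. The third compares risks in the whole population and does not condition on survival.

**Definition 2 (Identified Model).** A model with $r$ causes is *identified* if the following holds. Every model with at most $r$ causes that gives the same $S(t\mid x)$, for all $t$ and almost every $x$, has exactly $r$ causes. After a permutation of the causes, it also has the same law of $V$ and the same $H_c(t,x)$ for all $t$ and almost every $x$.

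Some restriction on the number of causes is unavoidable, since a cause can always be split into two halves. The competing model need not satisfy any of the assumptions below.

**Assumption 3 (Distinct Causes).** (i) No two $\Lambda_c$ are proportional on $[0,t^*]$. (ii) No two $V_c$ are almost surely equal. (iii) $\phi(X)$ has a Lebesgue density on $\mathbb R^r$.

Part (iii) holds if $X$ has a density and $\phi_c(x)=\exp(\beta_c\cdot x)$ with linearly independent $\beta_c$. No covariate has to be excluded from any cause, and the range of $\phi(X)$ may be arbitrarily small.

**Assumption 4 (Non-degeneracy).** At least one of the following holds.

- **(F)** $V$ is bounded, and no nonzero vector $q$ of polynomials satisfies $q(s)\cdot\nabla L(s)\equiv0$.
- **(B)** $\Lambda$ is analytic on some interval $[0,\delta]$, and no nonzero vector $q$ of polynomials satisfies $q\{\Lambda(t)\}\cdot\lambda(t)\equiv0$ there.

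Condition (F) concerns only the frailties. By Lemma 2, it follows from Assumption 3(ii) for two causes with bounded frailties. For any $r$, it holds for finitely supported frailties whose support spans $\mathbb R^r$, and for independent, bounded, nonconstant frailties.

Condition (B) concerns only the baselines, so it allows gamma or lognormal frailties with any dependence. It holds, for example, for a sinusoidal malaria season against a constant background hazard (Appendix A.3).

Finally, we must know which of the recovered causes to call malaria.

**Assumption 5 (Naming the Cause).** $X$ includes a nonconstant binary trait $G$. In each arm, $m$ is the unique minimizer over $c$ of $\mathbb E\{\phi_c(X)\mid G=1\}/\mathbb E\{\phi_c(X)\mid G=0\}$.

This says only that the trait is more strongly associated with protection from malaria than from any other cause. The trait may be pleiotropic, confounded or a modifier of the vaccine's effect. Any other fact that singles out one component, such as a peak in the rainy season, would serve equally well for identification.

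**Theorem 1 (Identification without Cause Labels).** *A model satisfying Assumptions 2–4 is identified. If Assumptions 1–5 hold in both arms, then $\tau(t,x)$, $\tau_{\rm haz}(t)$ and $\tau_{\rm risk}(t)$ are identified from the trial for every $t\in(0,t^*]$ and almost every $x$.*

*Proof.* See Appendix A.2. ∎

The theorem also recovers a probabilistic case definition. An event at time $t$ is due to cause $c$ with probability proportional to $-\lambda_c(t)\phi_c(x)\,\partial_cL\{\Lambda(t)\phi(x)\}$.

For two causes, the setting of MFD, we can say exactly when labels are unnecessary.

**Theorem 2 (Exact Condition for Two Causes).** *Let $r=2$ in Assumption 2. Suppose that $V$ is bounded, $\phi(X)$ has a density, and $\phi_1/\phi_2$ is bounded away from zero. Then the model is identified if and only if $\Lambda_1,\Lambda_2$ are not proportional and $\mathbb P(V_1\ne V_2)>0$.*

*Proof.* See Appendix A.3. ∎

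The two exceptions, a shared baseline and a shared frailty, are both imposed in the time-to-event version of MFD. Outside information such as a valid gene is therefore needed in that model.

**Remark 1.** Assumption 4 cannot be deleted from Theorem 1. Let $V_1,V_2$ be independent standard exponentials and let $\Lambda(t)=(t,\,t/(1+t))$. Since $\Lambda_1\Lambda_2=\Lambda_1-\Lambda_2$,
$$
1/S=(1+\Lambda_1\phi_1)(1+\Lambda_2\phi_2)=1+\Lambda_1\phi_1(1+\phi_2)+\Lambda_2\phi_2(1-\phi_1).
$$
If $\phi_1<1$, a shared exponential frailty with different covariate effects gives the same survival function.

### 3.3 Estimation and Inference

Suppose that each arm has $n$ independent, identically distributed subjects, all followed until an event or $t^*$. Let $X$ have full support on the product of $[0,1]^{d_X}$ and a finite set, which records $G$ and site. Let $\|\cdot\|_\beta$ be the Hölder norm of order $\beta>d_X/2$, maximized over the discrete values.

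Fix constants $\delta,\kappa,\kappa_1,\kappa_2,\dots$. Let $\Theta_r$ be the class of $r$-cause models, scaled so that $\Lambda_c(t^*)=1$, for which
$$
V_c\le\kappa,\quad\lambda_c\le\kappa,\quad\lambda_c(0)\ge1/\kappa,\quad\sup_{[0,\delta]}|\lambda_c^{(k)}|\le\kappa_k\ \ (k\ge1),\quad\phi_c\ge1/\kappa,\quad\|\phi_c\|_\beta\le\kappa.
$$
All three parts of the model remain nonparametric. Below, $\tau$ denotes $\tau_{\rm haz}(t)$ or $\tau_{\rm risk}(t)$ at a fixed $t>0$, and $\mathbb P_n$ denotes a sample average.

**Algorithm 1 (Estimation of $\tau$).**

1. In each arm, and for each $r\le r_{\max}$, minimize over $M\in\Theta_r$ the distance
$$
D_n(M)=\sup_{t\le t^*}\ \sup_{\|g\|_\beta\le1}\big|\mathbb P_n[\{\mathbf 1(T>t)-S_M(t\mid X)\}g(X)]\big|.
$$
2. Keep the minimizer for the smallest $r$ whose minimum is at most $n^{-1/2}\log n$. If there is none, use $r_{\max}$.
3. Name the malaria component by Assumption 5 and compute $\hat\tau$ from Definition 1, using the empirical law of $X$ in both.

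For inference, take the number of causes $r_z$ in each arm as given. Consider all pairs $M_z\in\Theta_{r_z}$ with $D_n(M_z)\le c_\alpha/\sqrt n$ in arm $z$, together with all covariate laws $Q$ such that $\sup_{\|g\|_\beta\le1}|(\mathbb P_n-Q)g|\le c_\alpha/\sqrt n$. Let $\mathrm{CI}_\alpha$ be the set of resulting values of $\tau$. When the naming rule is tied or undefined, all labels are allowed.

**Assumption 6 (Full Rank).** In each arm, each of these families of functions of $t$ is linearly independent in $L^1[0,t^*]$:

1. the $\Lambda_c$ together with the products $\Lambda_c\Lambda_d$, $c\le d$;
2. the $r^2$ functions $\Lambda_c\lambda_d/\Lambda_d$;
3. for each $x$, the $r$ functions $\Lambda_c(t)\,\partial_cL\{\Lambda(t)\phi(x)\}$.

Parts 1 and 2 follow from (B). Part 3 says that no change in $\phi(x)$ is invisible to first order. It follows from part 1 when $\phi$ is sufficiently small, because $\partial_cL(0)=-1$.

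**Theorem 3 (Nearly Parametric Rate and Finite-Sample Coverage).** *Suppose that the true model in arm $z$ belongs to $\Theta_{r_z}$, with $r_z\le r_{\max}$.*

*(i) Under Assumptions 1–6, Algorithm 1 selects $r_z$ with probability tending to one, and $\hat\tau-\tau=O_P(n^{-1/2+\epsilon})$ for every $\epsilon>0$.*

*(ii) There is a constant $c_\alpha$, depending only on $\alpha$ and the classes $\Theta_{r_z}$, such that $\mathbb P(\tau\in\mathrm{CI}_\alpha)\ge1-\alpha$ for every $n$ under Assumptions 1, 2 and 5 alone. Under Assumptions 1–6, the diameter of $\mathrm{CI}_\alpha$ is $O_P(n^{-1/2+\epsilon})$ for every $\epsilon>0$.*

*Proof.* See Appendix A.4. ∎

**Remark 2.** Multiplying $\phi_{m1}$ by $1+n^{-1/2}$ changes $\tau$ by order $n^{-1/2}$. The Kullback–Leibler divergence between the two trials stays bounded even if all frailties and causes are recorded. By Le Cam's two-point bound, no estimator has error $o_P(n^{-1/2})$ under both. In this sense a gold standard case definition cannot improve the exponent.

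## 4 Discussion

The timing of all-cause events can separate malaria from other illnesses. Differences in seasonality, risk factors and susceptibility, which violate the assumptions of time-to-event MFD, are what make this possible. Because genotypes are optional, the identification result also applies to completed trials that did not collect them. Nothing in it is specific to malaria.

The result has limits. It assumes multiplicative hazards, frailties independent of the covariates, and continuous covariate variation in as many directions as there are causes. Compared with results that use cause labels, it needs more frailty moments and smoothness near time zero. The constants in Theorem 3 depend on the true model, and we expect them to be large when the causes are similar or events are rare. Algorithm 1 establishes an attainable rate; we have not studied its computation or its performance at realistic trial sizes. Efficient estimation, and identification with only discrete covariates, are not settled here.

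## A Technical Appendices

We call an analytic function on a ball *algebraic* if its graph lies in the zero set of a nonzero polynomial. Arithmetic operations, differentiation, composition and local inversion preserve this property.

### A.1 Two Preliminary Lemmas

Let $\sigma_{cd}=\mathbb EV_cV_d$, so that $\partial_cL(s)=-1+\sum_j\sigma_{cj}s_j+O(|s|^2)$. For a complex $r\times r$ matrix $A$, define
$$
\Gamma_A(y,u)=\sum_{c,j}\sigma_{cj}y_ju_j\{y_c(Au)_c-u_c(A^Ty)_c\}.
$$

**Lemma 1.** *For $c\ne d$, the coefficient of $y_c^2u_cu_d$ in $\Gamma_A$ minus the coefficient of $y_cy_du_d^2$ equals $A_{cd}\,\mathbb E(V_c-V_d)^2$.*

*Proof.* Expanding gives $\Gamma_A=\sum_{c\ne d}\sum_j(\sigma_{cj}-\sigma_{dj})A_{cd}\,y_cy_ju_du_j$. The two coefficients are $(\sigma_{cc}-\sigma_{cd})A_{cd}$ and $(\sigma_{cd}-\sigma_{dd})A_{cd}$. ∎

Now let $V$ be bounded, so that $L$ is entire, and let $\mathcal C$ be the convex hull of its support. A *corner* of $\mathcal C$ is a point that uniquely minimizes $\omega\cdot v$ over $v\in\mathcal C$ for a nonempty open set of directions $\omega$.

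**Lemma 2.** *Let $V$ be bounded.*

*(a) Condition (F) holds if $\mathcal C$ has $r$ linearly independent corners, or if $r=2$ and $\mathbb P(V_1\ne V_2)>0$.*

*(b) Under (F), an algebraic vector field $q$ on a ball with $q\cdot\nabla L=0$ is zero.*

*Proof.* (a) Suppose that $q\cdot\nabla L\equiv0$ for a nonzero polynomial vector $q$, which we may take to be real. Let $q^*$ be its top-degree homogeneous part. For almost every $\omega\in\mathbb R^r$, the minimizer $v(\omega)$ of $\omega\cdot v$ over $\mathcal C$ is unique. As $R\to\infty$, the law of $V$ tilted by $e^{-R\omega\cdot V}$ concentrates at $v(\omega)$, so $-\nabla L(R\omega)/L(R\omega)\to v(\omega)$. Hence
$$
q^*(\omega)\cdot v(\omega)=0\quad\text{for almost every }\omega.
$$
If $v$ is a corner, the polynomial $q^*(\cdot)\cdot v$ therefore vanishes identically. With $r$ independent corners we get $q^*=0$, a contradiction.

If $r=2$, then $V_1-V_2$ has mean zero and takes both signs. For almost every $\omega$ near $(1,-1)$, we thus have $\omega\cdot v(\omega)<0<\omega\cdot v(-\omega)$. Both vectors lie in the nonnegative quadrant, so they are linearly independent. Both are orthogonal to $q^*(\omega)=\pm q^*(-\omega)$. Again $q^*=0$.

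(b) If $q\ne0$, divide by a nonzero coordinate to make that coordinate equal to 1. Off an algebraic hypersurface of $\mathbb C^r$, the vector $q$ continues analytically to finitely many branches. Each is orthogonal to $\nabla L$, because $L$ is entire. Their sum is single-valued and algebraic, hence rational, and one of its coordinates is a positive integer. Clearing denominators contradicts (F). ∎

### A.2 Proof of Theorem 1

Let $(\tilde L,\tilde\Lambda,\tilde\phi)$ have $\tilde r\le r$ causes and the same survival function. Rescale both models so that $\lambda_c(0)=\tilde\lambda_c(0)=1$. The Laplace transforms are smooth on the closed positive orthant and holomorphic where all arguments have positive real part.

*Step 1: Polynomials determined by the data.* Put
$$
P_k(u)=\partial_t^kL\{\Lambda(t)u\}\big|_{t=0},
$$
and define $\tilde P_k$ likewise. By the chain rule, $P_k$ is a polynomial with top-degree part $(-1)^kp_k$, where $p_k(u)=\mathbb E(u\cdot V)^k$. Its linear part is $-\Lambda^{(k)}(0)\cdot u$. In particular, $P_1(u)=-\sum_cu_c$.

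We claim that some $r$ of the $P_k$ have a Jacobian determinant that is not identically zero.

Under (F), it suffices to show this for the top-degree parts $p_k$. If it failed, their gradients would span a proper subspace over the field of rational functions. Some nonzero polynomial vector $q$ would then be orthogonal to every $\nabla p_k$. Since $L=\sum_k(-1)^kp_k/k!$, this contradicts (F).

Under (B), the $\Lambda_c$ are linearly independent analytic functions near zero. The vectors $\Lambda^{(k)}(0)$ therefore span $\mathbb R^r$, and some Jacobian is nonzero at $u=0$.

*Step 2: The covariate effects are algebraically related.* Collect these $r$ polynomials in a map $\mathbf P$, and the corresponding $\tilde P_k$ in $\tilde{\mathbf P}$. Almost surely,
$$
\mathbf P\{\phi(X)\}=\tilde{\mathbf P}\{\tilde\phi(X)\}.
$$
By Assumption 3(iii), $\phi(X)$ is almost surely a regular point of $\mathbf P$, and the left side has a density. Sard's theorem then gives $\tilde r=r$ and shows that $\tilde\phi(X)$ is almost surely a regular point of $\tilde{\mathbf P}$.

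By the inverse function theorem, $(\phi(X),\tilde\phi(X))$ lies almost surely in a countable union of graphs of algebraic diffeomorphisms $\psi=\tilde{\mathbf P}^{-1}\circ\mathbf P$. Each maps a ball $U\subset(0,\infty)^r$ into $(0,\infty)^r$. Discard the graphs of probability zero and fix one of the others. Then
$$
L\{\Lambda(t)u\}=\tilde L\{\tilde\Lambda(t)\psi(u)\},\qquad0\le t\le t^*,\tag{2}
$$
for $u$ in a set of positive Lebesgue measure. By analyticity, (2) holds for every $u\in U$.

*Step 3: Eliminating $\tilde L$.* We compare derivatives in $t$ and $u$, a device familiar from transformation models (Horowitz, 1996). Write $F(s)=s\nabla L(s)$ and $\ell=\lambda/\Lambda$, with $\tilde F$ and $\tilde\ell$ defined likewise. Let $N(u)$ have entries $N_{dc}=\partial\log\psi_d/\partial\log u_c$, and let $J=N^{-1}$. The entries of $J$ are algebraic.

Differentiating (2) in $\log u$ gives $F=N^T\tilde F$. Differentiating in $t$ gives $F\cdot\ell=\tilde F\cdot\tilde\ell$. Thus, for almost every $t$ and all $u\in U$,
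$$
F\{\Lambda(t)u\}\cdot\{\ell(t)-J(u)\tilde\ell(t)\}=0.\tag{3}
$$

*Step 4: There is a vector $w\in\mathbb R^r$ with distinct coordinates such that $N(u)w$ is constant on $U$.*

*Under (F).* Fix $t$ and substitute $s=\Lambda(t)u$ in (3). The algebraic vector field $s\{\ell(t)-J(s/\Lambda(t))\tilde\ell(t)\}$ is orthogonal to $\nabla L(s)$, so it vanishes by Lemma 2(b). Hence $N(u)\ell(t)=\tilde\ell(t)$. It follows that $N(u)w$ is constant for every $w$ in the span of these vectors $\ell(t)$.

This span is not contained in any hyperplane $w_c=w_d$, since otherwise $\Lambda_c/\Lambda_d$ would be constant. It therefore contains a vector with distinct coordinates.

*Under (B).* We show that $J$ itself is constant. Work on the interval $(0,\delta)$ from (B).

If $p(\Lambda)\equiv0$ for a nonconstant polynomial $p$, then $\nabla p(\Lambda)\cdot\lambda\equiv0$, contrary to (B). Thus a nonzero polynomial in $\Lambda(t)$ has only isolated zeros. Complex functions on $(0,\delta)$, modulo null sets, therefore form a vector space over the field $K=\mathbb C(y_1,\dots,y_r)$, where $y_c$ acts as multiplication by $\Lambda_c$. By (B), the $\ell_c$ are linearly independent over $K$. Choose a $K$-linear map $\pi$ from this space to $K^r$ that sends $\ell_c$ to the $c$th unit row vector. Let $R(y)$ be the matrix with rows $\pi(\tilde\ell_d)$.

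Next we continue (3) toward $u=0$. There is a nonzero polynomial $\Delta$ such that $J$ continues analytically along all paths avoiding $\{\Delta=0\}$. The set $\{u:\operatorname{Re}u_c>0\text{ for all }c,\ \Delta(u)\ne0\}$ is connected, and (3) persists under continuation within it. Fix $\omega\in(0,\infty)^r$ with $\Delta(\omega)\ne0$. We obtain a branch of $J(\varepsilon\omega)$ that satisfies (3) for small $\varepsilon>0$. Being algebraic in $\varepsilon$, it has a convergent Puiseux expansion with finitely many negative exponents.

Expand (3) at $u=\varepsilon\omega$ in powers of $\varepsilon$, using the Taylor series of $F$ at zero. Every coefficient vanishes, and each is a $K$-linear combination of the $\ell_c$ and $\tilde\ell_d$. Applying $\pi$ to the coefficients gives an identity of formal series over $K$:
$$
F(\varepsilon y\omega)^T\{I-J(\varepsilon\omega)R(y)\}=0.\tag{4}
$$
The leading term of $F(\varepsilon y\omega)$ is $-\varepsilon y\omega$. If $Rv=0$ for some $v\in K^r$, then (4) gives $(y\omega)\cdot v=0$ for all admissible $\omega$, so $v=0$. Hence $W=R^{-1}$ exists, and
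$$
F(\varepsilon y\omega)^T\{W(y)-J(\varepsilon\omega)\}=0.\tag{5}
$$

Fix a column $d$ and put $\eta_c(y)=y_cW_{cd}(y)$ and $\xi_c(\varepsilon)=\omega_cJ_{cd}(\varepsilon\omega)$. That column of (5) reads
$$
\sum_c\partial_cL(\varepsilon y\omega)\{\omega_c\eta_c(y)-y_c\xi_c(\varepsilon)\}=0.
$$
Write $\xi=\sum_k\xi^{(k)}\varepsilon^k$, where the coefficients do not depend on $y$. We compare powers of $\varepsilon$.

- If the lowest exponent $k$ were negative, we would have $y\cdot\xi^{(k)}=0$ and so $\xi^{(k)}=0$. Thus no negative exponents occur.
- At order zero, $\omega\cdot\eta(y)=y\cdot\xi^{(0)}$. Using $r$ independent values of $\omega$ shows that $\eta(y)=A^Ty$ for a constant matrix $A$. Then $\xi^{(0)}=A\omega$ for every admissible $\omega$.
- At order one, $y\cdot\xi^{(1)}=\Gamma_A(y,\omega)$. The left side is linear in $y$ and the right side is quadratic, so both vanish.

Thus $\Gamma_A\equiv0$. By Lemma 1 and Assumption 3(ii), $A$ is diagonal, so $W_{cd}=A_{cc}$ is constant. This holds for every column, so $W$ is a constant matrix.

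The lowest nonzero coefficient $C$ of the series $W-J(\varepsilon\omega)$ would satisfy $(y\omega)^TC=0$ by (5), which is impossible. So $J(\varepsilon\omega)=W$ along each of our branches. Let $\Pi(u,J_{cd}(u))=0$ be the irreducible equation of an entry of $J$. Then $\Pi(\varepsilon\omega,W_{cd})=0$ for all admissible $\omega$ and small $\varepsilon$, so $\Pi(\cdot,W_{cd})\equiv0$. Irreducibility forces $\Pi(u,j)$ to be a constant multiple of $j-W_{cd}$. Therefore $J=W$ on $U$, and any $w$ with distinct coordinates will do.

*Step 5: The map $\psi$ is a permutation.* Put $\tilde w=N(u)w$. Integrating gives $\psi(e^{\varepsilon w}u)=e^{\varepsilon\tilde w}\psi(u)$ for small $\varepsilon$. The derivative of (2) at $t=0$ gives $\sum_cu_c=\sum_d\psi_d(u)$ on $U$. Hence
$$
\sum_cu_ce^{\varepsilon w_c}=\sum_d\psi_d(u)e^{\varepsilon\tilde w_d}.
$$
The left side has $r$ distinct exponents with positive coefficients. So $\tilde w$ is a permutation of $w$, and $\psi(u)$ is the same permutation of $u$.

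Relabel the causes so that $\psi(u)=u$. By analyticity, (2) now holds on the whole orthant. Its gradient at $u=0$ gives $\tilde\Lambda=\Lambda$, and then $\tilde L=L$. Every other graph from Step 2 yields the same permutation, because the $\Lambda_c$ are distinct. Therefore $\tilde\phi(X)=\phi(X)$ almost surely, and the model is identified.

Finally, Assumption 1 supplies $S$ in each arm and the law of $X$, and Assumption 5 picks out $m$. The quantities in Definition 1 follow, since $\mathbb P(T^m>t)=\mathbb E\exp\{-V_mH_m(t,X)\}$. ∎

### A.3 Proof of Theorem 2, and a Seasonal Example

Sufficiency follows from Lemma 2(a) and Theorem 1. For necessity, let $0<\varepsilon<\inf\phi_1/\phi_2$ and set $\tilde\phi_1=\phi_1-\varepsilon\phi_2$.

- If $V_1=V_2$, set $\tilde\Lambda_2=\Lambda_2+\varepsilon\Lambda_1$.
- If the baselines are proportional, first rescale so that $\Lambda_1=\Lambda_2$. Set $\tilde V_2=(V_2+\varepsilon V_1)/(1+\varepsilon)$ and $\tilde\phi_2=(1+\varepsilon)\phi_2$.

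Leave all other parts unchanged. In both cases $\sum_cV_c\Lambda_c\phi_c$ is preserved, and so is $S$. But $\tilde H_1=\Lambda_1(\phi_1-\varepsilon\phi_2)$ ranges over infinitely many different functions, so the model is not identified. ∎

*A seasonal example.* Let $\lambda_1=1+a\cos\theta$ and $\lambda_2=1$, where $\theta=t+t_0$ and $0<a<1$. Polynomials in $\Lambda$ are exactly the polynomials in $t$ and $\sin\theta$. A relation violating (B) would therefore read
$$
aq_1\cos\theta+(q_1+q_2)=0,
$$
with $q_1,q_2$ polynomials in $(t,\sin\theta)$. It extends to all real $t$ by analyticity, and by periodicity it holds separately for each power of $t$. Replacing $\theta$ by $\pi-\theta$ then gives $q_1=q_2=0$. So (B) holds.

### A.4 Proof of Theorem 3

For bounded nonnegative quantities, write $a\lesssim b$ if for every $\gamma\in(0,1)$ there is a constant $C_\gamma$ with $a\le C_\gamma b^\gamma$. This relation is transitive. Constants may depend on the true model and on $\Theta_r$, but not on the competing model or on $t$.

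The next lemma uses the standard truncation argument for analytic extrapolation (see Demanet and Townsend, 2019).

**Lemma 3 (Extrapolation).** *Let $\nu$ be a probability law on $\mathbb R^r$ with a density, supported in a closed ball $\mathbb B\subset\mathbb C^r$ centered at zero. Let $f$ be entire and real on $\mathbb R^r$, with $|f(u)|\le C_0e^{C_0|u|}$. If $|\int fp\,d\nu|\le\rho\sup_{\mathbb B}|p|$ for all real polynomials $p$, then $\sup_{\mathbb B}|f|\lesssim\rho$. The constants depend only on $\nu$, $\mathbb B$, $C_0$ and $\gamma$.*

*Proof.* Brudnyi and Ganzburg (1973) proved that if $p$ has degree at most $k$ and $E$ is a measurable subset of a convex body $Q\subset\mathbb R^r$, then
$$
\sup_Q|p|\le(4r|Q|/|E|)^k\sup_E|p|.
$$
Take a cube $Q$ containing the support of $\nu$, and let $E=\{u\in Q:|p(u)|\le\sqrt2\|p\|_{L^2(\nu)}\}$. Then $\nu(E)\ge1/2$, so the volume $|E|$ is bounded below by absolute continuity. Bernstein's growth inequality in each variable now gives $\sup_{\mathbb B}|p|\le C^k\|p\|_{L^2(\nu)}$ for $k\ge1$.

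Let $p$ be the Taylor polynomial of $f$ of degree $k$. Cauchy's estimates give $\sup_{\mathbb B}|f-p|\le C^kk^{-k}$. Hence
$$
\|p\|^2_{L^2(\nu)}\le(\rho+C^kk^{-k})\sup_{\mathbb B}|p|.
$$
Combining these bounds and enlarging $C$, we get $\sup_{\mathbb B}|f|\le C^k(\rho+k^{-k})$. Choose the least $k$ with $k^{-k}\le\rho$. Then $k=o\{\log(1/\rho)\}$ as $\rho\to0$, which proves the claim. ∎

Fix an arm with true model $M$. For a competing model $\tilde M$, let
$$
D=D(\tilde M)=\sup_t\sup_{\|g\|_\beta\le1}\big|\mathbb E[\{\tilde S(t\mid X)-S(t\mid X)\}g(X)]\big|.
$$
Give $\Theta_r$ the topology of weak convergence of the law of $V$ and uniform convergence of $\Lambda$ and $\phi$. It is compact by the Arzelà–Ascoli theorem, and $D$ is continuous on it.

By Theorem 1 and the full support of $X$, $D$ vanishes on $\Theta_r$ only at permutations of $M$. It is bounded away from zero on $\Theta_{r'}$ for $r'<r$. Thus, when $\tilde M\in\Theta_r$ and $D$ is small, we may relabel $\tilde M$ so that it is close to $M$. Put
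$$
a=\tilde\Lambda-\Lambda,\qquad b=\tilde\phi-\phi,\qquad h=\tilde L-L,\qquad \varepsilon=\|a\|_\infty+\|h\|_{C^1([0,\kappa]^r)}.
$$
Then $\varepsilon+\|b\|_\infty\to0$ as $D\to0$. Our normalizations give $a(t^*)=0$, $h(0)=0$ and $\nabla h(0)=0$.

**Lemma 4 (Stability).** *Under Assumptions 2–4 and 6, for small $D$ and every fixed smooth vector function $\Psi$,*
$$
\varepsilon+\mathbb E|b(X)|^2+\big|\mathbb E[\Psi\{\phi(X)\}\cdot b(X)]\big|\lesssim D.
$$

*Proof. Step 1: Linearization.* Define
$$
f_t(u)=h\{\Lambda(t)u\}+\{a(t)u\}\cdot\nabla L\{\Lambda(t)u\},\qquad g_t(u)=\Lambda(t)\nabla L\{\Lambda(t)u\}.
$$
Taylor's theorem gives, uniformly in $(t,x)$,
$$
\tilde S-S=f_t(\phi)+g_t(\phi)\cdot b+O(\varepsilon^2+|b|^2).\tag{6}
$$
By Assumption 6(3) and compactness, there is a finite set $\mathcal T$ of times such that $\Sigma(u)=\sum_{t\in\mathcal T}g_t(u)g_t(u)^T$ is uniformly positive definite on the range of $\phi$. Since $\|b\|_\infty$ is small, (6) implies
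$$
|b|\le C\Big(\varepsilon+\sum_{t\in\mathcal T}|\tilde S-S|\Big).
$$
The function $(\tilde S-S)(t\mid\cdot)$ has uniformly bounded Hölder norm. Using it as a test function in $D$ gives $\mathbb E(\tilde S-S)^2\le CD$. Therefore
$$
\mathbb E|b|^2\le C\rho,\qquad\text{where }\rho=D+\varepsilon^2.
$$
A smooth function of $\phi(\cdot)$ is also a multiple of a test function. So, for smooth scalar $\chi$ and a fixed integer $k>\beta$, (6) yields
$$
\big|\mathbb E[\{f_t(\phi)+g_t(\phi)\cdot b\}\chi(\phi)]\big|\le C\rho\,\|\chi\|_{C^k([0,\kappa]^r)}.\tag{7}
$$

*Step 2: Continuation to the origin.* By Assumption 6(1), choose $t_1,\dots,t_r$ such that the vectors $\Lambda(t_i)$ are linearly independent. Let $\mathbf G(u)$ have rows $g_{t_i}(u)^T$, and let $\mathbf f(u)$ have entries $f_{t_i}(u)$. Define
$$
e_t=(\det\mathbf G)f_t-g_t^T(\operatorname{adj}\mathbf G)\mathbf f.
$$
This expression is unchanged if $f_t$ and $\mathbf f$ are replaced by $f_t+g_t\cdot b$ and $\mathbf f+\mathbf Gb$. Let $\mathbb B$ be a complex ball centered at zero whose interior contains $[0,\kappa]^r$. By (7) and Cauchy's estimates,
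$$
|\mathbb E\{e_t(\phi)p(\phi)\}|\le C\rho\sup_{\mathbb B}|p|
$$
for all real polynomials $p$. The $e_t$ are entire and satisfy a common exponential bound, so Lemma 3 gives $\sup_{\mathbb B}|e_t|\lesssim\rho$.

The matrix $\mathbf G(0)$ is invertible. On a fixed closed polydisc $\mathbb D$ centered at zero, $\zeta=-\mathbf G^{-1}\mathbf f$ is therefore holomorphic, with $\zeta(0)=0$, and
$$
\sup_t\sup_{\mathbb D}|f_t+g_t\cdot\zeta|\lesssim\rho.\tag{8}
$$

*Step 3: The baselines.* Write $\zeta(u)=Au+\zeta^{[2]}(u)+\cdots$ and $h=h^{[2]}+\cdots$ in homogeneous parts. By Cauchy's estimates, the Taylor coefficients of degrees one and two in (8) are $\lesssim\rho$. The linear terms give
$$
\|a+A^T\Lambda\|_\infty\lesssim\rho.\tag{9}
$$
Substitute (9) into the quadratic terms. At $y=\Lambda(t)$, every coefficient in $u$ of
$$
h^{[2]}(yu)+\Gamma_A(y,u)-y\cdot\zeta^{[2]}(u)
$$
is then $\lesssim\rho$. By Assumption 6(1), so is every coefficient of this polynomial in $(y,u)$.

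The two monomials in Lemma 1 occur in neither the first nor the last term. Hence the off-diagonal entries of $A$ are $\lesssim\rho$. At $t^*$ we have $a=0$ and $\Lambda=(1,\dots,1)$, so (9) bounds the column sums of $A$ as well. Thus
$$
\|A\|+\|a\|_\infty\lesssim\rho.
$$

*Step 4: The frailty law.* By (8) and Step 3, the function
$$
E(t,u)=h\{\Lambda(t)u\}+g_t(u)\cdot\zeta(u)
$$
is $\lesssim\rho$ in absolute value on $[0,t^*]\times\mathbb D$. The operator $\mathcal D=\partial_t-\sum_d\ell_d(t)u_d\partial_{u_d}$ annihilates smooth functions of $\Lambda(t)u$. Consequently, for almost every $t$,
$$
\mathcal DE=\sum_{c,d}\Lambda_c(t)\ell_d(t)\,\partial_cL\{\Lambda(t)u\}\,\{\mathbf 1(c=d)\zeta_c-u_d\partial_d\zeta_c\}.\tag{10}
$$
By Assumption 6(2), there are $r^2$ smooth functions $\chi_j$, compactly supported in $(0,t^*)$, for which the matrix $[\int\chi_j\Lambda_c\ell_d\,dt]_{j,(c,d)}$ is invertible. It remains uniformly invertible after inserting the factor $\partial_cL\{\Lambda(t)u\}$, for $u$ in a smaller concentric polydisc $\mathbb D'$.

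Integration by parts in $t$ and Cauchy's estimates in $u$ give $|\int\chi_j\,\mathcal DE\,dt|\lesssim\rho$ on $\mathbb D'$. By (10),
$$
\sup_{\mathbb D'}|\mathbf 1(c=d)\zeta_c-u_d\partial_d\zeta_c|\lesssim\rho.
$$
Summing over $d$ and using Euler's identity gives $\sup_{\mathbb D'}|\sum_k(k-1)\zeta^{[k]}|\lesssim\rho$. Each homogeneous part of a holomorphic function is bounded on $\mathbb D'$ by the supremum of the function. Together with the bound on $A$, summing a geometric series gives $\sup_{\mathbb D'/2}|\zeta|\lesssim\rho$.

Taking $t=t^*$ in $E$ now gives $\sup_{\mathbb D'/2}|h|\lesssim\rho$. Lemma 3, with $\nu$ uniform on a small real cube, extends this bound to $\mathbb B$. Hence $\varepsilon\lesssim\rho$.

*Step 5: Conclusion.* For every $\gamma\in(1/2,1)$ we have shown that $\varepsilon\le C_\gamma(D^\gamma+\varepsilon^{2\gamma})$. Since $\varepsilon\to0$ as $D\to0$, the last term can be absorbed. So $\varepsilon\lesssim D$, and $\mathbb E|b|^2\le C\rho\lesssim D$. Finally,
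$$
\Psi(\phi)\cdot b=\sum_{t\in\mathcal T}(\Psi^T\Sigma^{-1}g_t)(\phi)\;g_t(\phi)\cdot b.
$$
The weights extend smoothly from the range of $\phi$ by means of a cutoff. Applying (7) and the bound $|f_t(\phi)|\le C\varepsilon$ completes the proof. ∎

*Proof of Theorem 3.* The unit Hölder ball has sup-norm metric entropy $O(\epsilon^{-d_X/\beta})$ at radius $\epsilon$ (van der Vaart and Wellner, 1996, Theorem 2.7.1). The products $S_M(t\mid\cdot)g$ lie in a fixed multiple of this ball, and the indicators $\mathbf 1(T>t)$ form a VC class. Since $\beta>d_X/2$, the relevant uniform entropy integrals are finite. The maximal inequality in their Theorem 2.14.1 gives
$$
\mathbb E\sup_M|D_n(M)-D(M)|\le C/\sqrt n,\qquad
\mathbb E\sup_{\|g\|_\beta\le1}|(\mathbb P_n-\mathbb P)g|\le C/\sqrt n,\tag{11}
$$
where $C$ depends only on the classes.

Take $c_\alpha=3C/\alpha$. By Markov's inequality and a union bound, the two true models and the true covariate law satisfy the constraints defining $\mathrm{CI}_\alpha$ with probability at least $1-\alpha$. This proves coverage.

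Now impose Assumptions 1–6. By (11), the minimum of $D_n$ over $\Theta_{r_z}$ is $O_P(n^{-1/2})$. For smaller $r$ it converges to a positive number. Thus Algorithm 1 selects $r_z$ with probability tending to one, and its fitted models have $D=O_P(n^{-1/2})$. The same bound holds uniformly over the models used in $\mathrm{CI}_\alpha$.

Every function averaged in the naming rule or in Definition 1 has uniformly bounded Hölder norm. Replacing the true covariate law by the empirical law, or by any admissible $Q$, therefore changes these averages by $O_P(n^{-1/2})$. Because the minimizer in Assumption 5 is unique, malaria is named correctly with probability tending to one.

The numerator and denominator of $1-\tau$ each have the form $\mathbb E\Phi\{\phi(X)\}$, where $\Phi(u)$ is either $\Lambda_m(t)u_m$ or $1-\mathbb Ee^{-V_m\Lambda_m(t)u_m}$. In both cases,
$$
\tilde\Phi(\tilde\phi)-\Phi(\phi)=\nabla\Phi(\phi)\cdot b+O(\varepsilon+|b|^2).
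$$
By Lemma 4, the expectation of this difference is $\lesssim D$ in absolute value, and hence is $O_P(n^{-\gamma/2})$ for every $\gamma<1$. The true denominator is positive, so both rate statements follow. ∎
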